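\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[The third dual and the $w^*$-FPP]{The canonical projection of the third dual and the weak$^*$ fixed point property for nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fixed point theorem for reflexive spaces to weak$^*$ compact convex sets. Let $X$ be a separable Banach space such that the type functions of $X^*$ are $w^*$-lower semicontinuous, and let $\pi$ be the canonical projection of $X^{***}$ onto $X^*$. Our main result says that $X^*$ has the $w^*$-fixed point property for nonexpansive mappings whenever $\|I-2\pi\|<2$ or, more generally, $\|I-\lambda\pi\|<\lambda$ for some $\lambda\geq1$. The bound is sharp, and the reflexive spaces form the case $\pi=I$. We deduce that the dual of a separable Banach lattice $X$ has the $w^*$-fixed point property for every equivalent lattice norm on $X$ if and only if both $X$ and $X^*$ are order continuous.
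\end{abstract}

\subjclass[2020]{Primary 47H09, 47H10; Secondary 46B20, 46B42}
\keywords{nonexpansive mappings, $w^*$-fixed point property, canonical projection, Banach lattices}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$. A mapping $T$ of a set $K\subset X^*$ into itself is nonexpansive if $\|Tx-Ty\|\leq\|x-y\|$ for $x,y\in K$. We say that $X^*$ has the weak$^*$ fixed point property ($w^*$-FPP) if every such mapping has a fixed point as soon as $K$ is nonempty, convex and $\sigma(X^*,X)$-compact. This property depends on the norm and on the predual. The space $\ell_1$ has it as the dual of $c_0$ \cite{Karlovitz-b}, but loses it as the dual of $c$, and also as the dual of a simple renorming of $c_0$ \cite{Lim}.

Casini, Miglierina and Piasecki \cite{CMP} looked for the structural properties of a separable space $X$ that decide the $w^*$-FPP of $X^*$. They showed that an isometric copy of $c$ in $X$ always destroys it, and they found all the obstructions when $X$ is a Lindenstrauss space (see also \cite{CMP-affine,CMPP}). For other nonreflexive spaces the usual tools are normal structure \cite{Kirk,vDS,Lennard} and the method of Lin \cite{Lin} (see also \cite{Khamsi}). Both of them restrict the behaviour of all $w^*$-null sequences of $X^*$, the weakly null ones included. On the other hand, a recent preprint of OpenAI \cite{OAI} proves that every reflexive space has the fixed point property. According to \cite[Section 6]{Barroso}, Tanaka \cite{Tanaka} extended the argument to weakly compact convex sets in spaces with the Radon--Nikod\'ym property. The examples in $\ell_1$ show that weak compactness cannot be replaced there by weak$^*$ compactness.

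The purpose of this paper is to prove a weak$^*$ version of the reflexive theorem. The difference between the weak and the weak$^*$ topology of $X^*$ is recorded by the canonical projection $\pi$ of $X^{***}$ onto $X^*$, and our condition is a single inequality for $\pi$.

Section \ref{sec types} deals with the lower semicontinuity of type functions, which is the standard assumption under which the Goebel--Karlovitz lemma holds for $w^*$-compact sets \cite{DGJ}. Section \ref{sec main} contains the main result, Theorem \ref{main}: under this assumption, $X^*$ has the $w^*$-FPP if $\|I-\lambda\pi\|<\lambda$ for some $\lambda\geq1$. This inequality was studied, for other purposes, by Godefroy, Kalton and Saphar \cite{GKS}. It cannot be relaxed to $\|I-\lambda\pi\|\leq\lambda$ (Example \ref{Lim example}), and for the preduals of $\ell_1$ it is equivalent to the stable $w^*$-FPP (Remark \ref{ell1}). The theorem also applies to spaces with an unconditional decomposition into arbitrary reflexive subspaces, among them many spaces of compact operators (Corollary \ref{decomposition}). In the last section we turn to separable Banach lattices. Theorem \ref{lattices} shows that, up to a lattice renorming, isometric copies of $c$ and $\ell_1$ are the only obstructions to the $w^*$-FPP of the dual.

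Our proof does not use the theorem of \cite{OAI}, and it contains that theorem as a special case. We do owe two ideas to that paper. The first is to replace, piece by piece, a fixed approximate fixed point sequence inside a composition of resolvents and to add up the limits of the resulting differences. The second is to prepare for all possible convex coefficients before choosing them. The tree of \cite{OAI} is built from convex combinations of approximate fixed points that return in norm to a given point, and Mazur's theorem no longer provides these for the weak$^*$ topology. We use instead a minimal $w^*$-compact convex set of difference quotients, together with an averaging argument that brings $\pi$ into play.

We identify every space with its canonical image in its bidual. Thus $\pi z=z|_X$ for $z\in X^{***}$, and $X^{***}=X^*\oplus X^\perp$. If a net in $X^*$ converges to $z$ in $\sigma(X^{***},X^{**})$, then it is $w^*$-convergent to $\pi z$. For a mapping $T$ we write $d(x)=\|Tx-x\|$, and we call $(y_n)$ an approximate fixed point sequence if $d(y_n)\to0$.

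\section{Type functions and minimal invariant sets}\label{sec types}

In this section we collect the preliminary material. The space $X$ is assumed to be separable, so that the $w^*$-topology is metrizable on bounded subsets of $X^*$.

\begin{definition}
We say that $X^*$ has \emph{$w^*$-lower semicontinuous types} if, for every bounded sequence $(u_n)$ in $X^*$, the function
\[
\rho(x)=\limsup_n\|x-u_n\|,\qquad x\in X^*,
\]
is sequentially $w^*$-lower semicontinuous.
\end{definition}

Since $\rho$ is convex and continuous, every reflexive space has this property. So does $\ell_1$, with respect to any isometric predual. Indeed, by passing to coordinatewise convergent subsequences of $(u_n)$, we see that $\rho$ is a supremum of functions of the form $\|x-u\|+r$. The other examples that we need come from the next proposition.

\begin{prop}\label{lsc criterion}
Suppose that for every $w^*$-null sequence $(v_k)$ in $X^*$, every $N\in\mathbb N$ and every $\eta>0$ there are vectors $w_1,\dots,w_N$, each within $\eta$ of the convex hull of $(v_k)$, and linear operators $P_1,\dots,P_N$ on $X^*$ such that
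\[
P_iw_i=w_i,\qquad \|I-P_i\|\leq1,\qquad \|P_1+\dots+P_N\|\leq1.
\]
Then $X^*$ has $w^*$-lower semicontinuous types.
\end{prop}

\begin{proof}
Let $(v_k)$ be $w^*$-null and let $\rho(x+v_k)\leq r$ for all $k$. By convexity, $\rho(x+w_i)\leq r+\eta$. For every $n$ we have
\[
\Big(1-\frac1N\Big)\|x-u_n\|\leq\Big\|\frac1N\sum_{i=1}^N(I-P_i)(x-u_n)\Big\|
\leq\frac1N\sum_{i=1}^N\|x+w_i-u_n\|.
\]
Hence $(1-1/N)\rho(x)\leq r+\eta$ for all $N$ and $\eta$, and so $\rho(x)\leq r$.
\end{proof}

The following form of the Goebel--Karlovitz lemma \cite{Goebel,Karlovitz-a} is known (see \cite{DGJ}). We include its short proof.

\begin{prop}\label{GK}
Suppose that $X^*$ has $w^*$-lower semicontinuous types and lacks the $w^*$-FPP. Then there are a convex $w^*$-compact set $K\subset X^*$ with $\diam K=1$ and a nonexpansive mapping $T:K\to K$ such that
\begin{equation}\label{diametral}
\lim_n\|x-u_n\|=1
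\end{equation}
for every $x\in K$ and every approximate fixed point sequence $(u_n)$ in $K$.
\end{prop}

\begin{proof}
Take a fixed point free nonexpansive mapping $T$ and, by Zorn's lemma, a minimal nonempty convex $w^*$-compact $T$-invariant set $K$. After a dilation, $\diam K=1$. Let $\rho$ be the type function of an approximate fixed point sequence $(u_n)$ in $K$. Since $\rho(Tx)\leq\rho(x)$, the sublevel sets of $\rho$ in $K$ are invariant. They are also convex and $w^*$-compact, so $\rho$ has a constant value $r\leq1$ on $K$.

The convex $w^*$-compact set $Z=\{z\in K:\|z-x\|\leq r\text{ for all }x\in K\}$ contains the $w^*$-cluster points of $(u_n)$. It is invariant because, by minimality, $K$ is the $w^*$-closed convex hull of $T(K)$. Hence $Z=K$ and $r=1$. The same applies to every subsequence of $(u_n)$, which gives (\ref{diametral}).
\end{proof}

Finally we recall the resolvents of $T$. For $k\in\mathbb N$ and $x\in K$, let $R_kx$ be the unique solution in $K$ of $u=\frac1kx+(1-\frac1k)Tu$. It follows directly from this equation that $R_k:K\to K$ is nonexpansive and that
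\begin{equation}\label{resolvent}
d(R_kx)\leq\frac1k,\qquad \|R_kx-x\|\leq(k-1)\,d(x).
\end{equation}

\section{A sufficient condition for the weak$^*$ fixed point property in the dual of a separable Banach space}\label{sec main}

Two auxiliary results precede the main theorem. The first one goes back to \cite{GKS}.

\begin{prop}\label{separable dual}
If $X$ is separable and $\|\pi-\beta I\|<1$ for some $\beta\in\mathbb R$, then $X^*$ is separable.
\end{prop}

\begin{proof}
Let $D$ be a countable $w^*$-dense subset of $B_{X^*}$. If $X^*$ is not separable, some $s\in X^{**}$ of norm one vanishes on $D$. Every $h\in B_{X^*}$ equals $\pi z$ for some $z$ in the $\sigma(X^{***},X^{**})$-closure of $D$. Then $s(h)=(\pi z-\beta z)(s)\leq\|\pi-\beta I\|$, which contradicts $\|s\|=1$.
\end{proof}

The second one is a version of Mazur's theorem in which one choice of coefficients serves many sequences at once.

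\begin{prop}\label{Mazur}
Let $(F_j)_{j\geq1}$ be finite, possibly empty, subsets of a bounded subset of $X^*$, and let $r\geq0$. Suppose that for every $s\in B_{X^{**}}$ and $\eta>0$ only finitely many of the sets $F_j$ contain a point $f$ with $s(f)>r+\eta$. Then for every $\varepsilon>0$ there are $c_1,\dots,c_N\geq0$ with sum one such that
\[
\Big\|\sum_{j\in A}t_jf_j\Big\|\leq r\sum_{j\in A}t_j+\varepsilon
\]
whenever $A\subset\{1,\dots,N\}$, and $f_j\in F_j$, $0\leq t_j\leq c_j$ for $j\in A$.
\end{prop}

\begin{proof}
The functions $\varphi_j(s)=\max(\{0\}\cup\{s(f)-r:f\in F_j\})$ are continuous on the compact space $L=(B_{X^{**}},\sigma(X^{**},X^*))$. They are uniformly bounded and tend to zero pointwise, hence weakly in $C(L)$. By Mazur's theorem some convex combination $\sum_{j\leq N}c_j\varphi_j$ is at most $\varepsilon$ on $L$. It remains to note that $t_js(f_j)\leq t_jr+c_j\varphi_j(s)$.
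\end{proof}

\begin{thm}\label{main}
Let $X$ be a separable Banach space such that $X^*$ has $w^*$-lower semicontinuous types. If
\[
\|I-\lambda\pi\|<\lambda\quad\text{for some }\lambda\geq1,
\]
then $X^*$ has the $w^*$-FPP.
\end{thm}

\begin{proof}
Put $\beta=1/\lambda\in(0,1]$ and $\kappa=\|\pi-\beta I\|<1$, and fix $\varepsilon>0$ such that
\begin{equation}\label{epsilon}
\kappa+10\varepsilon<1.
\end{equation}
Suppose that $X^*$ lacks the $w^*$-FPP, and take $K$ and $T$ from Proposition \ref{GK}. We fix a point $a\in K$, an approximate fixed point sequence $(y_n)$ in $K$ and a free ultrafilter on $\mathbb N$. The $w^*$-limit along this ultrafilter is denoted by $\Lim_n$. We reach a contradiction in several steps.

\medskip
\textbf{Step 1.} \textit{Admissible sequences and their difference quotients.}
Let $0<p\leq1$. A sequence $\Phi=(\Phi_n)$ of mappings of $K$ into $K$ is called \emph{admissible of weight $p$} if there is a constant $c_\Phi$ such that
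\begin{equation}\label{admissible}
\|\Phi_n(u)-\Phi_n(u')\|\leq p\|u-u'\|,\qquad
\|\Phi_n(u)-u\|\leq1-p+c_\Phi\,d(u)
\end{equation}
for all $u,u'\in K$ and all $n$. For instance, the sequence whose terms are all equal to the identity is admissible of weight one. We put
\[
D_\Phi(u)=\frac1p\Lim_n\big(\Phi_n(u)-\Phi_n(y_n)\big),\qquad
S(\Phi)=\overline{\{D_\Phi(u):u\in K\}}^{\,w^*}.
\]
Since $\diam K=1$, the $w^*$-compact set $S(\Phi)$ lies in $B_{X^*}$ and has diameter at most one.

Let $\Phi$ be admissible of weight $p$, and let $k\in\mathbb N$, $0<t\leq1$ and $b_n\in K$. Then
\begin{equation}\label{operation}
\Psi_n(u)=\Phi_n\big(R_k(tu+(1-t)b_n)\big)
\end{equation}
is admissible of weight $pt$, with the constant $c_\Phi+k$. Indeed, $\Psi_n$ is $pt$-Lipschitz, and (\ref{resolvent}) gives
\begin{align*}
\|\Psi_n(u)-u\|&\leq p\,\|R_k(tu+(1-t)b_n)-u\|+\|\Phi_n(u)-u\|\\
&\leq p(1-t)+k\,d(u)+1-p+c_\Phi\,d(u).
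\end{align*}

\medskip
\textbf{Step 2.} \textit{The choice of an admissible sequence.}
Consider the convex $w^*$-compact subsets of $B_{X^*}$ that meet $S(\Psi)$ for every admissible $\Psi$, of any weight. The ball is one of them and, by compactness, so is the intersection of any chain of them. Let $C$ be a minimal one.

By Proposition \ref{separable dual}, $X^*$ is separable. Therefore every nonempty bounded subset of $X^*$ has $w^*$-slices of arbitrarily small diameter (see \cite[Chapter 2]{Phelps}). Choose $x_0\in X$ and $\gamma>0$ such that, with $M=\max_{q\in C}q(x_0)$, the slice
\[
\Sigma=\{q\in C:q(x_0)>M-\gamma\}
\]
has diameter at most $\varepsilon$. The set
\[
C'=\{q\in C:q(x_0)\leq M-\varepsilon\gamma\}
\]
is a proper, possibly empty, convex $w^*$-compact subset of $C$. By minimality there is an admissible sequence $\Phi$, of some weight $p$, such that $S(\Phi)\cap C'=\emptyset$. From now on $\Phi$ is fixed. We also fix a point
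\[
q_*\in S(\Phi)\cap C\subset\Sigma
\]
and, by compactness, a convex symmetric $w^*$-neighbourhood $O$ of zero such that
\begin{equation}\label{separation}
(S(\Phi)+O+O)\cap C'=\emptyset.
\end{equation}
Finally, we take $\alpha\in(0,\varepsilon]$ with $5\alpha B_{X^*}\subset O$ and we put $\delta=\varepsilon\alpha/2$.

\medskip
\textbf{Step 3.} \textit{The function $G$ and its norming functionals.}
Let $b=\Lim_n\Phi_n(y_n)\in K$. As $b+pD_\Phi(u)=\Lim_n\Phi_n(u)\in K$ for all $u\in K$, we have $b+pq_*\in K$. Hence $w=b+\frac p2q_*\in K$. By (\ref{admissible}),
\[
p\,\big\|D_\Phi(u)-\tfrac12q_*\big\|=\big\|\Lim_n\Phi_n(u)-w\big\|
\geq\|u-w\|-(1-p)-c_\Phi\,d(u).
\]
By (\ref{diametral}), the right-hand side tends to $p$ as $d(u)\to0$. In view of (\ref{resolvent}), we can fix a resolvent $R=R_k$ such that
\begin{equation}\label{far}
\|2D_\Phi(Rx)-q_*\|\geq2-\varepsilon\alpha\qquad\text{for all }x\in K.
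\end{equation}

In what follows, a \emph{measure} is a finitely supported nonnegative measure $\mu$ on $K$ with total mass $|\mu|\leq1$. We write $[u]$ for the unit mass at $u$, and $\bar\mu=\sum_u\mu(\{u\})u$. Define
\[
G(\mu)=\frac1p\Lim_n\Big(\Phi_n\big(R(\bar\mu+(1-|\mu|)y_n)\big)-\Phi_n(y_n)\Big).
\]
Then $G(0)=0$, because $\|Ry_n-y_n\|\to0$, and $G(\mu)=D_\Phi(R\bar\mu)\in S(\Phi)$ if $|\mu|=1$. Since $\diam K=1$, we also have
\begin{equation}\label{Lipschitz}
\|G(\mu+\nu)-G(\mu)\|\leq|\nu|,\qquad
\|G(\mu+t[u])-G(\mu+t[a])\|\leq t,
\end{equation}
whenever these expressions are defined.

We claim that for every measure $\omega$ of mass one there is $s\in B_{X^{**}}$ such that
\begin{equation}\label{functional}
s(q_*)\leq\varepsilon\alpha\qquad\text{and}\qquad
|\nu|-\varepsilon\alpha\leq s(G(\nu))\leq|\nu|\quad\text{for all measures }\nu\leq\omega.
\end{equation}
Indeed, by (\ref{far}) there is $s\in B_{X^{**}}$ with $s(G(\omega))+s(G(\omega)-q_*)\geq2-\varepsilon\alpha$. By Step 1 both terms are at most $1$, so both are at least $1-\varepsilon\alpha$. Their difference $s(q_*)$ is then at most $\varepsilon\alpha$. The remaining inequalities follow from $\|G(\omega)-G(\nu)\|\leq1-|\nu|$ and $\|G(\nu)\|\leq|\nu|$.

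\medskip
\textbf{Step 4.} \textit{Averaging in the direction of $a$.}
For $|\mu|\leq1-\alpha$ we put
\[
H(\mu)=\frac1\alpha\int_0^\alpha G(\mu+\tau[a])\,d\tau,\qquad
h(\mu)=\frac{G(\mu+\alpha[a])-G(\mu)}{\alpha}.
\]
For $t>0$ with $|\mu|+t\leq1-\alpha$ and for $u\in K$, we put
\[
v(\mu,t,u)=\frac{H(\mu+t[u])-H(\mu)}{t}.
\]
The vectors $h(\mu)$ and $v(\mu,t,u)$ belong to $B_{X^*}$, and they have the following properties.
\begin{enumerate}
\item[(a)] For fixed $\mu$ and $t$, the $w^*$-closure of $\{v(\mu,t,u):u\in K\}$ meets $C$.
\item[(b)] If $\mu_0\leq\mu$ and $|\mu|+t\leq|\mu_0|+\delta\leq1-\alpha$, then $\|h(\mu_0)-v(\mu,t,u)\|\leq1+\varepsilon$ for every $u\in K$.
\end{enumerate}
To prove (a), consider the mappings
\[
\Psi_n(u)=\frac1\alpha\int_0^\alpha
\Phi_n\Big(R\big(tu+\bar\mu+\tau a+(1-t-|\mu|-\tau)y_n\big)\Big)\,d\tau.
\]
For each $\tau$ the integrand has the form (\ref{operation}), and the inequalities (\ref{admissible}) are preserved by averaging. So $\Psi$ is admissible of weight $pt$. The integrands are Lipschitz in $\tau$, uniformly in $n$ and $u$, hence $\Lim_n$ commutes with the integral. This gives $D_\Psi(u)=v(\mu,t,u)$, and (a) follows from the definition of $C$.

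To prove (b), observe that a change of variable yields
\[
v(\mu,t,a)=\frac1t\int_0^th(\mu+\tau[a])\,d\tau.
\]
By the first inequality in (\ref{Lipschitz}), the integrand is within $2\delta/\alpha=\varepsilon$ of $h(\mu_0)$. By the second one, $\|v(\mu,t,a)-v(\mu,t,u)\|\leq1$.

\medskip
\textbf{Step 5.} \textit{The construction of one block.}
Let $|\mu_0|+\delta\leq1-\alpha$. We show that there are finite sequences of numbers $t_j>0$ and of points $u_j\in K$, $q_j\in C$ such that, with the notation
\[
\mu_j=\mu_{j-1}+t_j[u_j],\qquad v_j=v(\mu_{j-1},t_j,u_j),\qquad
f_j=(1-\beta)h(\mu_0)+\beta v_j-q_*,
\]
the following conditions hold:
\begin{enumerate}
\item[(i)] $\delta/2\leq\sum_jt_j\leq\delta$,
\item[(ii)] $v_j-q_j\in O$ for all $j$,
\item[(iii)] $\big\|\sum_{j:\,q_j\in\Sigma}t_jf_j\big\|\leq(\kappa+4\varepsilon)\sum_jt_j$.
\end{enumerate}

The vectors $v_j$ depend on the coefficients, so we first choose the points for all coefficients taken from a grid. Fix a dense sequence $(x_i)_{i\geq1}$ in $B_X$ and put
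\[
O_j=\{x^*\in O:|x^*(x_i)|\leq1/j\text{ for }1\leq i\leq j\}.
\]
Let $\mathcal T_j$ be the finite set of all $\mathbf t=(t_1,\dots,t_j)$ such that $t_1+\dots+t_j\leq\delta$ and each $t_i$ is a nonnegative integer multiple of $\delta2^{-i-1}$. By induction on $j$ we attach to every $\mathbf t\in\mathcal T_j$ a measure $\mu_{\mathbf t}\geq\mu_0$ of mass $|\mu_0|+t_1+\dots+t_j$, starting from $\mu_\emptyset=\mu_0$. Let $\mathbf t'=(t_1,\dots,t_{j-1})$. If $t_j=0$, we put $\mu_{\mathbf t}=\mu_{\mathbf t'}$. If $t_j>0$, we use (a) to choose $q_{\mathbf t}\in C$ and $u_{\mathbf t}\in K$ such that
\[
v_{\mathbf t}:=v(\mu_{\mathbf t'},t_j,u_{\mathbf t})\in q_{\mathbf t}+O_j,
\]
and we put $\mu_{\mathbf t}=\mu_{\mathbf t'}+t_j[u_{\mathbf t}]$. Write $h=h(\mu_0)$ and
\[
F_j=\{(1-\beta)h+\beta v_{\mathbf t}-q_*:\ \mathbf t\in\mathcal T_j,\ t_j>0,\ q_{\mathbf t}\in\Sigma\}.
\]

These sets satisfy the assumption of Proposition \ref{Mazur} with $r=\kappa+2\varepsilon$. To see this, select an element of $F_j$ for infinitely many $j$. Along a subnet, the corresponding vectors $h-v_{\mathbf t}$ converge in $\sigma(X^{***},X^{**})$ to some $z$, and the points $q_{\mathbf t}$ are $w^*$-convergent to some $q$. Then $\|z\|\leq1+\varepsilon$ by (b), and $\|q-q_*\|\leq\varepsilon$ because $\diam\Sigma\leq\varepsilon$. The choice of $O_j$ gives $\pi z=h-q$. Therefore the selected elements converge along the subnet, in $\sigma(X^{***},X^{**})$, to
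\[
h-\beta z-q_*=(\pi z-\beta z)+(q-q_*).
\]
The norm of this limit is at most $\kappa(1+\varepsilon)+\varepsilon\leq r$, as required.

Let $c_1,\dots,c_N$ be given by Proposition \ref{Mazur}. Let $t_j$ be the largest multiple of $\delta2^{-j-1}$ not exceeding $\delta c_j$. Then (i) holds and $(t_1,\dots,t_N)\in\mathcal T_N$. We take for $u_j$ and $q_j$ the points attached to $(t_1,\dots,t_j)$, and we discard the indices with $t_j=0$. Condition (ii) holds since $O_j\subset O$. By Proposition \ref{Mazur}, the left-hand side of (iii) is at most $(\kappa+2\varepsilon)\sum_jt_j+\varepsilon\delta$, and (iii) follows from (i).

\medskip
\textbf{The Final Step.}
We start from the zero measure and apply Step 5 repeatedly, each block beginning with the measure at which the previous one ends. We continue as long as the current mass is at most $1-\alpha-\delta$. By (i), the process stops after finitely many blocks at a measure $\mu$ whose mass $m$ satisfies
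\[
1-2\alpha\leq m\leq1-\alpha.
\]
We number the data $t_i,q_i,v_i,f_i$ of all the blocks consecutively. Thus
\begin{equation}\label{telescope}
\sum_it_i=m,\qquad\sum_it_iv_i=H(\mu)-H(0),\qquad
f_i=(1-\beta)h_i+\beta v_i-q_*,
\end{equation}
where $h_i$ is the value of $h$ at the initial measure of the block containing $i$. Put $\omega=\mu+(1-m)[a]$. We estimate $\|\sum_it_if_i\|$ from both sides.

The point $q=\sum_it_iq_i+(1-m)q_*$ belongs to $C$, and by (\ref{telescope})
\[
q-G(\omega)=\sum_it_i(q_i-v_i)+\big(H(\mu)-G(\omega)-H(0)+(1-m)q_*\big).
\]
The first sum belongs to $O$ by (ii). By (\ref{Lipschitz}), the term in parentheses has norm at most $(1-m)+\alpha+(1-m)\leq5\alpha$, so it belongs to $O$ as well. Since $G(\omega)\in S(\Phi)$, (\ref{separation}) shows that $q\notin C'$. Consequently
\[
\gamma\sum_{i:\,q_i\notin\Sigma}t_i\leq M-q(x_0)<\varepsilon\gamma,
\]
that is, the indices with $q_i\notin\Sigma$ have total weight less than $\varepsilon$. We have $\|f_i\|\leq2$ for all $i$. Adding up (iii) over the blocks, we obtain
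\begin{equation}\label{upper}
\Big\|\sum_it_if_i\Big\|\leq(\kappa+4\varepsilon)m+2\varepsilon\leq\kappa+6\varepsilon.
\end{equation}

Now let $s$ satisfy (\ref{functional}) for the measure $\omega$. We have $\nu+\tau[a]\leq\omega$ whenever $\nu\leq\mu$ and $0\leq\tau\leq\alpha$. Hence
\[
s(h_i)\geq1-\varepsilon,\qquad s\big(H(\mu)-H(0)\big)\geq m-\varepsilon,\qquad s(q_*)\leq\varepsilon.
\]
Together with (\ref{telescope}), this gives
\[
s\Big(\sum_it_if_i\Big)\geq(1-\beta)m(1-\varepsilon)+\beta(m-\varepsilon)-m\varepsilon
\geq m-2\varepsilon\geq1-4\varepsilon.
\]
Comparing with (\ref{upper}) we get $1\leq\kappa+10\varepsilon$, which contradicts (\ref{epsilon}).
\end{proof}

\begin{rem}
If $X$ is reflexive, then $\pi=I$ and the assumption on types is automatic. Every closed convex invariant set of a nonexpansive mapping contains a separable one. So Theorem \ref{main} contains the theorem of \cite{OAI}.
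\end{rem}

The example of Lim \cite{Lim} shows that the inequality in Theorem \ref{main} has to be strict.

\begin{example}\label{Lim example}
Let $X$ be $c_0$ with the norm $\|x^+\|_\infty+\|x^-\|_\infty$. Then $X^*$ is $\ell_1$ with the norm $\max(\|x^+\|_1,\|x^-\|_1)$, and the same formula gives the norm of $X^{***}=\ell_\infty^*$. We have the following facts.
\begin{itemize}
\item The types of $X^*$ are $w^*$-lower semicontinuous. Indeed, they are suprema of functions of the form $\max(\|(x-u)^+\|_1+r,\|(x-u)^-\|_1+r')$.
\item $\|I-\lambda\pi\|\leq\|I-\pi\|+(\lambda-1)\|\pi\|=\lambda$ for every $\lambda\geq1$, since $\pi$ is a band projection.
\item $X^*$ lacks the $w^*$-FPP. The mapping $Tx=(1-\sum_nx(n),x(1),x(2),\dots)$ is a fixed point free isometry of $\{x\geq0:\sum_nx(n)\leq1\}$.
\end{itemize}
\end{example}

\begin{rem}\label{ell1}
Let $X$ be a predual of $\ell_1$, and let $r$ be the supremum of the norms of the $w^*$-cluster points of the standard basis $(e_n^*)$. We have $X^{***}=\ell_1\oplus_1c_0^\perp$. The unit ball of $c_0^\perp$ is the $\sigma(X^{***},X^{**})$-closed convex hull of the cluster points of $(\pm e_n^*)$, so the restriction of $\pi$ to $c_0^\perp$ has norm $r$. It follows that
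\[
\|I-\lambda\pi\|=\max(\lambda-1,\,1+\lambda r),\qquad\lambda\geq1.
\]
Thus Theorem \ref{main} applies exactly when $r<1$. By \cite{CMPP}, this is the case if and only if $X^*$ has the stable $w^*$-FPP, that is, the duals of all spaces sufficiently close to $X$ in the Banach--Mazur distance have the $w^*$-FPP.
\end{rem}

For one-dimensional summands the next result is close to those of \cite{Lin,Khamsi}. Its point is that nothing is required of the norms of the summands.

\begin{cor}\label{decomposition}
Let $X$ be a separable space with a shrinking Schauder decomposition into reflexive subspaces, and let $S_n$ be the partial sum projections. Suppose that the projection associated with any set of summands is contractive, and that $\liminf_n\|I-2S_n\|<2$. Then $X^*$ has the $w^*$-FPP. In particular, this holds if the decomposition is $1$-unconditional.
\end{cor}

\begin{proof}
Each $S_n$ is weakly compact. Hence, if $(v_k)$ is $w^*$-null, then $(S_n^*v_k)_k$ is weakly null for every $n$. Using alternately Mazur's theorem and the fact that the decomposition is shrinking, we find $n_0<\dots<n_N$ and vectors $w_i$ in the range of $P_i=S_{n_i}^*-S_{n_{i-1}}^*$ that are as close as we wish to the convex hull of $(v_k)$. So Proposition \ref{lsc criterion} applies.

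Weak compactness of $S_n$ also gives $S_n^{***}z=S_n^*\pi z$ for $z\in X^{***}$, and $S_n^*\pi z\to\pi z$ in norm. Therefore $\|I-2\pi\|\leq\liminf_n\|I-2S_n\|<2$, and we can use Theorem \ref{main}.
\end{proof}

\begin{example}
The decomposition of an operator into its rows shows that Corollary \ref{decomposition} applies to the following spaces $X$:
\begin{itemize}
\item the space of compact operators from any separable reflexive space into a reflexive space with a $1$-unconditional basis;
\item the unitary ideal $C_E$, where $E$ has a shrinking $1$-symmetric basis. For $E=c_0$ the dual is the trace class, whose $w^*$-FPP was proved in \cite{Lennard}.
\end{itemize}
\end{example}

\section{The case of separable Banach lattices}\label{sec lattices}

For a Banach lattice, both assumptions of Theorem \ref{main} follow from the order continuity of the norms of $X$ and $X^*$. This condition does not change when the norm is replaced by an equivalent lattice norm, and it turns out to be necessary as well if all such norms are taken into account. In the converse direction we use two known results.
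\begin{enumerate}
\item[(I)] If a separable space $X$ contains an isometric copy of $c$, then $X^*$ lacks the $w^*$-FPP, even for isometries (Theorem 3.2 and Remark 3.3 in \cite{CMP}).
\item[(II)] If $X$ contains an isometric copy of $\ell_1$, then $X^*$ contains an isometric copy of $L_1[0,1]$ \cite{DGH}. Hence it contains a weakly compact convex set with a fixed point free isometry \cite{Alspach}.
\end{enumerate}

\begin{thm}\label{lattices}
For a separable Banach lattice $X$ the following are equivalent.
\begin{enumerate}
\item\label{L1} For some equivalent lattice norm on $X$, the dual lacks the $w^*$-FPP for nonexpansive mappings.
\item\label{L2} For some equivalent lattice norm on $X$, the dual lacks the $w^*$-FPP for isometries.
\item\label{L3} The norm of $X$ or the norm of $X^*$ is not order continuous.
\item\label{L4} For some equivalent lattice norm, $X$ contains an isometric copy of $c$ or of $\ell_1$.
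\end{enumerate}
In particular, if $X$ and $X^*$ are order continuous, then $X^*$ has the $w^*$-FPP.
\end{thm}

\begin{proof}
The implication $(\ref{L4})\Longrightarrow(\ref{L2})$ follows from (I) and (II), and $(\ref{L2})\Longrightarrow(\ref{L1})$ is trivial.

$(\ref{L1})\Longrightarrow(\ref{L3})$. Suppose that $X$ and $X^*$ are order continuous, and fix any equivalent lattice norm. We check the assumptions of Theorem \ref{main}.

An order continuous Banach lattice is an ideal in its bidual \cite[Section 2.4]{MN}. So $X$ is an ideal in $X^{**}$, and consequently $X^\perp$ is an ideal in $X^{***}$. The space $X^*$ is an ideal in $X^{***}$ too. Two ideals with trivial intersection are disjoint. Hence $|h+\xi|=|h-\xi|$ for $h\in X^*$ and $\xi\in X^\perp$, which gives $\|I-2\pi\|\leq1$.

By \cite[Theorem 1.b.14]{LT}, we may regard $X$ and $X^*$ as ideals of measurable functions on a probability space, both lying between $L_\infty$ and $L_1$, with the duality given by the integral. Let $(v_k)$ be $w^*$-null in $X^*$. It is bounded in $L_1$, so by Koml\'os' theorem \cite{Komlos} the arithmetic means $g_k$ of a subsequence converge almost everywhere. The limit is zero: indeed, $\int_Ag_k\to0$ for every measurable set $A$, and we can apply Egorov's theorem.

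Let $N\in\mathbb N$ and $\eta>0$. The measures of the sets $A_k=\{|g_k|>\eta\}$ tend to zero. As $X^*$ is order continuous, there are $k_1<\dots<k_N$ such that $\|g_{k_i}1_{A_{k_j}}\|\leq\eta/N$ for $i<j$. Let $P_i$ be the multiplication by the indicator of $A_{k_i}\setminus\bigcup_{j>i}A_{k_j}$, and let $w_i=P_ig_{k_i}$. These sets are disjoint, and $\|w_i-g_{k_i}\|\leq\eta(\|1\|_{X^*}+1)$. By Proposition \ref{lsc criterion}, $X^*$ has $w^*$-lower semicontinuous types. Thus $X^*$ has the $w^*$-FPP.

$(\ref{L3})\Longrightarrow(\ref{L4})$. We consider two cases, using the characterizations of order continuity in \cite[Section 2.4]{MN}.

First, suppose that $X^*$ is not order continuous. Then $X$ contains a disjoint positive sequence $(x_n)$ equivalent to the standard basis of $\ell_1$, and we may assume that $\|x_n\|\leq1$. Take $g\in X^*$ with $g(x_n)=1$ for all $n$, and put $f=|g|$. In the equivalent lattice norm $\max(\|x\|,f(|x|))$, the vectors $x_n/f(x_n)$ span $\ell_1$ isometrically.

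Now suppose that $X$ is not order continuous. Then there are $e\geq0$ with $\|e\|=1$, a number $L>0$ and disjoint vectors $0\leq x_n\leq Le$ with $\|x_n\|\geq2$. Put
\[
e_n=x_n\wedge e,\qquad z_n=(x_n-e)^+,
\]
so that $\|z_n\|\geq1$. Choose a positive $g_n\in B_{X^*}$ with $g_n(z_n)\geq1$ that vanishes on all vectors disjoint from $z_n$. (If $g$ is a positive norming functional for $z_n$, one can take $g_n(x)=\sup_kg(x\wedge kz_n)$ for $x\geq0$.) Then $g_n(e)\geq1/L$, and $g_n$ vanishes on $e-e_n=(x_n-e)^-$ and on $e_k$ for $k\neq n$. Put $f_n=g_n/g_n(e)$ and consider the equivalent lattice norm
\[
\|x\|'=\max\Big(\|x\|,\ \sup_nf_n(|x|)\Big).
\]
For a sequence $y\in c$ that is constantly equal to $y(0)$ after the $N$-th term, let
\[
Uy=y(0)\Big(e-\sum_{n=1}^Ne_n\Big)+\sum_{n=1}^Ny(n)e_n.
\]
The vectors $e_n$ are disjoint and lie between $0$ and $e$, so $|Uy|\leq\|y\|_\infty e$. Moreover, $\|e\|'=1$ and $f_n(Uy)=y(n)$ for all $n$. Hence $\|Uy\|'=\|y\|_\infty$, and $U$ extends to an isometric embedding of $c$.
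\end{proof}

\begin{rem}
The positive part of Theorem \ref{lattices} covers, for instance, the Lorentz spaces $L_{p,1}[0,1]$ with $1<p<\infty$ and the space $L\log L[0,1]$, with respect to their order continuous preduals and under every lattice renorming. No convexity or monotonicity property of the norm is involved.
\end{rem}

Outside the classes of Lindenstrauss spaces and Banach lattices, the lack of the $w^*$-FPP need not be connected with $c$ or $\ell_1$ at all. This can be seen from the shift that James \cite{James} used to identify his space with its bidual.

\begin{example}
Let $J$ be the space of all $x\in c_0$ for which
\[
\|x\|^2=\sup_{p_1<\dots<p_n}\Big(|x(p_n)-x(p_1)|^2+\sum_{i<n}|x(p_i)-x(p_{i+1})|^2\Big)
\]
is finite. The vectors $s_n=(1,\dots,1,0,\dots)$ form a monotone boundedly complete basis of $J$. So $J$ is the dual of the closed span $X$ of their coefficient functionals. The set $K=\{\sum_na_ns_n:a_n\geq0,\ \sum_na_n\leq1\}$ is convex and $w^*$-compact, and $Tx=(1,x(1),x(2),\dots)$ maps $K$ into itself without fixed points. It is an isometry, because in a cyclic sum a leading zero can be replaced by a far coordinate. Thus $X^*$ lacks the $w^*$-FPP. However, $X^{**}$ is separable, so neither $c$ nor $\ell_1$ embeds isomorphically into a quotient of $X$.
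\end{example}

We end with a problem that we have not been able to solve. The lower semicontinuity of types enters the proof of Theorem \ref{main} only through (\ref{diametral}). The exact value of this limit matters, since we have no lower bound for the weight $p$ in Step 3. We do not know whether the inequality $\|I-2\pi\|<2$ alone implies that $X^*$ has the $w^*$-FPP.

\end{document}
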